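\documentclass[12pt,reqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sums of Palindromes: \\ an Approach via Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rajasekaran, Shallit, \& Smith showed that $4$ binary palindromes suffice to represent any natural number as a sum. Their proof is a machine computation on an automaton with $36194$ states.

We give a short proof that needs no computer, and that also yields their sharper theorem prescribing the lengths of the summands. The idea is that a suitable sumset of palindromes contains a long interval, and that this property survives when an outer pair of digits is attached to each summand.

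The same induction gives their theorems for bases $3$ and $4$.
\end{abstract}

\section{Introduction}

This paper concerns a question where additive number theory meets the study of digits: how many binary palindromes are needed to write an arbitrary natural number as a sum? The answer is known to be $4$. We prove this by an induction whose base cases fit in a few lines.

A set of natural numbers is an {\it additive basis of order $h$} if sums of at most $h$ of its elements, with repetition allowed, exhaust the natural numbers. Banks \cite{Banks} showed that the decimal palindromes form a basis of order $49$, and Gao \cite{Gao} obtained order $O(b)$ in every base $b$. Cilleruelo, Luca, \& Baxter \cite{CLB} reached order $3$ for $b \geq 5$, by means of five algorithms and many cases.

The three smallest bases were settled by Rajasekaran, Shallit, \& Smith \cite{RSS,RSS2}. For base $2$ they encoded the problem in nested-word automata and applied a decision procedure. The proof script described in \cite{RSS} has more than $750000$ lines. We know of no earlier proof of their theorem that avoids machine computation.

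Several of our ingredients come from this earlier work. Building the summands from the outside in is the method of \cite{Banks,Gao,CLB}, and both \cite{Gao} and \cite{CLB} use the shortest summand to correct the lowest digit. Palindromes with leading zeroes appear in \cite{Gao,RSS}, and the lengths of our summands are those discovered in \cite{RSS}. Lengthening an interval by adding translates is the standard argument for complete sequences \cite{Brown}. Kuriyama \cite{Kuriyama} recently propagated intervals through sumsets of sets that are closed under appending certain digits, a property that palindromes lack. What we add is an induction hypothesis for palindromes that mentions neither carries nor individual digits, but only the size of the number to be represented.

In Section~\ref{problem} we state the main theorem. In Section~\ref{sumsets} we translate it into a question about sumsets and prove the induction step, and in Section~\ref{binary} we finish the proof. Sections~\ref{larger} and~\ref{variation}, on which the main theorem does not depend, treat larger bases and a variation.

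\section{The problem for binary palindromes}
\label{problem}

Fix a base $b \geq 2$, and let $\Sigma = \{0,1,\ldots,b-1\}$. For a string $w$ over $\Sigma$, let $[w]_b$ be its value, most significant digit first. An integer $N$ has {\it length $n$} if $b^{n-1} \leq N < b^n$. It is a {\it palindrome} if its $n$ digits form the same string when reversed.

In Sections~\ref{sumsets} and~\ref{binary} we prove the following, which is Theorem~1 of \cite{RSS}.

\begin{theorem}
\label{odd}
Let $b = 2$, and let $N$ be odd and of length $n \geq 8$. Unless $N$ is the palindrome $2^{n-1}+1$, it is a sum of three palindromes whose lengths are
\begin{itemize}
\item[(a)] $n-1$, $n-2$, $n-3$; or
\item[(b)] $n$, $n-2$, $n-3$.
\end{itemize}
\end{theorem}

The main result follows, as it does in \cite{RSS}.

\begin{corollary}
\label{main}
The binary palindromes form an additive basis of order $4$.
\end{corollary}

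\begin{proof}
The positive binary palindromes below $128$ are
$$1,3,5,7,9,15,17,21,27,31,33,45,51,63,65,73,85,93,99,107,119,127.$$
Consecutive terms differ by at most $12$. So an odd $N < 128$ either is in the list, or exceeds a term by one of $1+1$, $1+3$, $1+5$, $1+7$, $1+9$. Together with Theorem~\ref{odd}, this shows that three palindromes suffice for every odd $N$. For even $N > 0$, add the palindrome $1$ to a representation of $N-1$.
\end{proof}

\begin{remark}
The order cannot be lowered, as the example $176$ from \cite{CLB} shows. Positive binary palindromes are odd, so a representation of $176$ with at most three of them would use exactly two. The larger would be one of $93, 99, 107, 119, 127, 129, 153, 165$. None of the differences $83, 77, 69, 57, 49, 47, 23, 11$ is a palindrome.
\end{remark}

\section{Translating the problem into sumsets}
\label{sumsets}

The base $b$ is arbitrary in this section, since this costs nothing. We write $A+B$ for $\{x+y : x \in A,\ y \in B\}$ and $cA$ for $\{cx : x \in A\}$. The interval $[\alpha,\beta)$ is the set of {\it integers} $R$ with $\alpha \leq R < \beta$.

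Let $P_k$ be the set of values of the palindromic strings of length $k$, with leading zeroes allowed. Thus $P_0 = \{0\}$ and $P_1 = \Sigma$. Attaching the same digit to both ends of a string gives
\begin{equation}
\label{wrap}
P_{k+2} = bP_k + (b^{k+1}+1)\Sigma .
\end{equation}
When the attached digit is nonzero, the result is a true palindrome of length $k+2$.

We study the two sumsets
$$S_k = P_k + P_{k+1} + P_{k+2}, \qquad T_k = P_k + P_{k+1} + bP_{k+1}.$$
Note that $bP_{k+1} \subseteq P_{k+3}$. By \eqref{wrap}, both families obey a recurrence of the form
\begin{equation}
\label{rec}
X_{k+2} = bX_k + (u+1)\Sigma + (bu+1)\Sigma + (b^2u+c)\Sigma, \qquad u = b^{k+1},
\end{equation}
with $c = 1$ for $X = S$ and $c = b$ for $X = T$.

Each new digit in \eqref{rec} has one job. The first fills the gaps between the multiples of $b$, and the other two lengthen the resulting interval.

\begin{lemma}
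\label{rules}
Let $\alpha < \beta$ be integers.
\begin{itemize}
\item[(a)] If $u \geq 0$ is a multiple of $b$, then $b[\alpha,\beta) + (u+1)\Sigma \supseteq [b\alpha + (b-1)u,\ b\beta)$.
\item[(b)] If $1 \leq g \leq \beta - \alpha$, then $[\alpha,\beta) + \{0,g,\ldots,tg\} = [\alpha,\ \beta+tg)$ for all $t \geq 0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write an element of the right-hand side as $R = bq+z$ with $z \in \Sigma$. Then $\alpha + (b-1)u/b \leq q < \beta$. Hence $q - zu/b \in [\alpha,\beta)$, and $R = b(q-zu/b) + z(u+1)$.

(b) Consecutive translates leave no gap.
\end{proof}

\begin{lemma}
\label{step}
Let $X$ be $S$ or $T$, let $u = b^{k+1}$, and suppose that $X_k \supseteq [\alpha,\beta)$ for integers $\alpha, \beta$ with $\beta - \alpha > (2b-1)b^k$. Then
$$X_{k+2} \supseteq [\,b\alpha + (b-1)u,\ b\beta + (b^3-b)u\,).$$
In particular, if $\alpha = \lambda b^k$ and $\beta = \mu b^k$ with $\lambda \geq 1$ and $\mu \leq b^2+b$, then $X_j \supseteq [\lambda b^j, \mu b^j)$ for $j = k, k+2, k+4, \ldots$.
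\end{lemma}

\begin{proof}
By Lemma~\ref{rules}(a), the sum of the first two terms of \eqref{rec} contains $[b\alpha+(b-1)u,\ b\beta)$. This interval has at least $bu+1$ elements, so by Lemma~\ref{rules}(b) the third term extends it to an interval with at least $b(bu+1) \geq b^2u+c$ elements. Hence the fourth term extends it as well. In all, the right endpoint advances by at least $(b-1)(bu+b^2u) = (b^3-b)u$.

For the last claim, the new interval is $[(\lambda+b-1)u,\ (\mu+b^3-b)u)$. The conditions on $\lambda$ and $\mu$ say precisely that it contains $[\lambda bu, \mu bu)$. Now iterate.
\end{proof}

\section{Proving Theorem~\ref{odd}}
\label{binary}

Now let $b = 2$. Lemma~\ref{step} applies whenever $\lambda \geq 1$, $\mu \leq 6$, and $\mu - \lambda > 3$.

\begin{lemma}
\label{intervals}
For $k \geq 3$ and $K = 2^k$, we have $S_k \supseteq [K, \frac{11}{2}K)$ and $T_k \supseteq [\frac32 K, 5K)$.
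\end{lemma}

\begin{proof}
By Lemma~\ref{step}, it is enough to verify these inclusions for $S_1$, $S_4$, $T_2$, and $T_3$. We have $P_1 = \{0,1\}$, $P_2 = \{0,3\}$, $P_3 = \{0,2,5,7\}$, and $P_4 = \{0,6,9,15\}$, so
\begin{align*}
S_1 &= \{0,1,3,4\} + \{0,2,5,7\} = [0,12), \\
S_2 &= \{0,2,3,5,7,8,10\} + \{0,6,9,15\} \supseteq [5,21), \\
T_2 &= \{0,2,3,5,7,8,10\} + \{0,4,10,14\} \supseteq [2,23), \\
T_3 &= \{0,2,5,7\} + \{0,6,9,12,\ldots,36,39,45\} \supseteq [11,42).
\end{align*}
(In the last line, the second set is $P_4+2P_4$, which contains all multiples of $3$ from $6$ to $39$.) This settles $S_1$, $T_2$, and $T_3$. Applying Lemma~\ref{step} to $S_2$ gives $S_4 \supseteq [18,90)$. Finally, $S_4$ also contains $16 = [0110]_2 + [01010]_2$ and $17 = [10001]_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{odd}]
Put $k = n-5$ and $K = 2^k$, so that $16K+3 \leq N < 32K$. Then
$$N = 14K + 3 + 2R \qquad \text{with } R \in [K,9K).$$

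If $R < \frac{11}{2}K$, then $R \in S_k$ by Lemma~\ref{intervals}. Write $R = p+q+r$ with $p \in P_k$, $q \in P_{k+1}$, $r \in P_{k+2}$. Then
$$N = (2K+1+2p) + (4K+1+2q) + (8K+1+2r),$$
and by \eqref{wrap} the summands are palindromes of lengths $n-3$, $n-2$, $n-1$.

Otherwise $R - 4K \in [\frac32 K, 5K) \subseteq T_k$. Write $R-4K = p+q+r$ with $p \in P_k$, $q \in P_{k+1}$, $r \in P_{k+3}$. Then
$$N = (2K+1+2p) + (4K+1+2q) + (16K+1+2r),$$
and the summands are palindromes of lengths $n-3$, $n-2$, $n$.
\end{proof}

This completes the proof of Theorem~\ref{odd} and Corollary~\ref{main}.

\section{Bases 3, 4, and beyond}
\label{larger}

Lemma~\ref{step} also replaces the automata used in \cite{RSS} for bases $3$ and $4$.

\begin{theorem}
\label{base3}
Let $b = 3$. An integer of length $n \geq 9$ is a sum of palindromes whose list of lengths is one of
$$(n-1,n-2,n-3), \quad (n,n-2,n-3), \quad (n,n-1,n-2), \quad (n-1,n-2).$$
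\end{theorem}

\begin{theorem}
\label{base4}
Let $b \geq 4$. An integer of length $n \geq 7$ is a sum of palindromes whose list of lengths is $(n-1,n-2,n-3)$ or $(n,n-2,n-3)$.
\end{theorem}

For $b = 3,4$ these are the theorems of \cite{RSS}, with the same thresholds. For $b \geq 5$ we recover the result of \cite{CLB} for integers with at least seven digits. We do not treat the integers below these thresholds, of which each base has finitely many.

\begin{lemma}
\label{general}
Let $b \geq 3$ and $K = b^k$.
\begin{itemize}
\item[(a)] If $k \geq 1$, then $S_k \supseteq [(1+1/b)K,\ (b^2+b-1/b)K)$.
\item[(b)] If $k \geq 2$ and $(b,k) \neq (3,3)$, then $T_k \supseteq [(2-1/b)K,\ (b^2+b-1)K)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{step}, we need only one odd and one even starting value for each family. We use Lemma~\ref{rules} freely, and all congruences in this proof are modulo $b+1$.

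{\it The set $S_1$.} We have $S_1 = [0,b^2) + (b+1)\Sigma + (b^2+1)\Sigma = [0,\ b^3+b^2+b-2)$.

{\it The set $S_2$.} The set $P_2+P_4 = (b+1)\bigl([0,b^2) + (b^2-b+1)\Sigma\bigr)$ consists of the multiples of $b+1$ from $0$ to $b^4+b^2-2$. The elements $0, b, \ldots, (b-1)b$ and $b^2+b+1$ of $P_3$ represent all residue classes. Hence $S_2$ contains every $R$ with $b^2 < R \leq b^4+b^2-2$. Complementing all digits shows that $S_2$ is invariant under $R \mapsto b^4+b^3+b^2-3-R$. So $S_2 \supseteq [b^2+1,\ b^4+b^3-3)$.

{\it The set $T_2$.} We have
$$T_2 = b[0,b^2) + (b+1)\Sigma + (b^2+1)\Sigma + (b^3+b)\Sigma \supseteq [b^2-b,\ b^4+b^3-1).$$

{\it The set $T_3$, for $b \geq 4$.} The set $T_1 = \Sigma + (b+1)[0,b^2)$ consists of the elements of $[0,b^3+b^2)$ that are not congruent to $-1$. Let $R \in J = [2b^3-b^2,\ b^4+b^3)$. For $y = 0,1$ write
$$R = bR_y + z_y(b^2+1) + y(b^3+1), \qquad z_y \in \Sigma.$$
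Then $R \equiv 2z_y - R_y$ and $z_0 - z_1 \in \{1, 1-b\}$. So $R_0-R_1$ is congruent to $2$ or $4$, and $R_0$, $R_1$ are not both congruent to $-1$. If $R > 2b^3-b^2$, both lie in $[0,b^3+b^2)$. If $R = 2b^3-b^2$, then $R_0 = 2b^2-b \equiv 3$. In either case one of them is in $T_1$. By \eqref{rec},
$$T_3 \supseteq J + (b^3+1)[0,b-1) + (b^4+b)\Sigma \supseteq [2b^3-b^2,\ b^5+b^4-b^3).$$

{\it The set $T_5$, for $b = 3$.} Here $P_4+3P_4 = 4\bigl(3[0,23)+7\Sigma\bigr) \supseteq 4[12,69)$. Since $0,3,6,13 \in P_3$, we get $T_3 \supseteq [58,276)$. Lemma~\ref{step} gives $T_5 \supseteq [336,2772) \supseteq [405,2673)$.
\end{proof}

Under the hypotheses of Lemma~\ref{general}(b), one more use of Lemma~\ref{rules}(b) gives
\begin{equation}
\label{long}
P_k+P_{k+1}+P_{k+3} = T_k + (b^2K+1)\Sigma \supseteq [(2-1/b)K,\ (b^3+b-1)K).
\end{equation}

Now let $N$ have length $n$, as in the two theorems. Put $k = n-5$ and $v = bK = b^{n-4}$, so that $b^3v \leq N < b^4v$. Choose nonzero outer digits $x,y,z$ for the three summands, with $x+y+z \equiv N \pmod b$, and put $e = y(bv+1)+z(v+1)$. Subtract the contribution of these digits from $N$ and divide by $b$. By \eqref{wrap}, Lemma~\ref{general}(a), and \eqref{long}, we obtain a representation
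\begin{itemize}
\item[(A)] with lengths $n-1$, $n-2$, $n-3$, if $N - x(b^2v+1) - e \in [(1+1/b)v,\ (b^2+b-1/b)v)$;
\item[(B)] with lengths $n$, $n-2$, $n-3$, if $N - x(b^3v+1) - e \in [(2-1/b)v,\ (b^3+b-1)v)$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{base3}]
Put $s = x+y+z$ and $t = (N-s)/v$. Then (A) reads $\frac43 \leq t - [xyz]_3 < \frac{35}{3}$, and (B) reads $\frac53 \leq t - [x0yz]_3 < 29$. The argument for (A), with $k+1$ in place of $k$, gives a representation (C) with lengths $n$, $n-1$, $n-2$ if $4 \leq t - [xyz0]_3 < 35$. The table lists choices of $xyz$ and the real ranges of $t$ that they cover.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
N \bmod 3 & \text{(A)} & \text{(B)} & \text{(C)} & \text{(B)} \\ \hline
0 & 222\colon [27\frac13, 37\frac23) & 111\colon [32\frac23, 60) & 111\colon [43,74) & 222\colon [63\frac23, 91) \\
1 & 211\colon [23\frac13, 33\frac23) & 112\colon [33\frac23, 61) & 121\colon [52,83) & \\
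2 & 221\colon [26\frac13, 36\frac23) & 122\colon [36\frac23, 64) & 122\colon [55,86) &
\end{array}$$
We have $27 \leq N/v < 81$ and $s/v < 1/40$, and $s$ is constant along each of the last two rows. So the only case left is $3 \mid N$ with $N < 27\frac13 v+6$. Here we take $xyz = 222$ and need $R = (N-26v-6)/3$ to lie in $S_k$. Note that $R \in [K-2,\frac43K)$.

We claim that for all $k \geq 1$, the set $S_k$ contains $[K-2,\frac43K)$, except possibly for $K+3^{k/2-1}-1$ when $k$ is even. This holds for $S_1 = [0,37)$, and for $S_2$, which contains $7,8,10,11$. To pass from $k$ to $k+2$, write $R \in [9K-2,12K)$ as $3R'+z(3K+1)$ with $z \in \Sigma$. Then $R' = \lfloor R/3 \rfloor - zK$ lies in $[K-1,4K)$. By induction and Lemma~\ref{general}(a), we have $R' \in S_k$, and hence $R \in S_{k+2}$, unless $k$ is even and $R' = K+3^{k/2-1}-1$. In that case $R' < 2K-1$ forces $z = 2$, so $R = 9K+3^{k/2}-1$. The claim follows.

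The exceptional $R$ corresponds to a single $N$. With $i = k/2-1$, and exponents inside brackets denoting repetition, it is
$$N = 3^{2i+6}+3^{i+1}+3 = [21\,0^i\,22\,0^i\,12]_3 + [1\,2^i\,010\,2^i\,1]_3 .$$
These two palindromes have lengths $n-1$ and $n-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{base4}]
Congruences are now modulo $b$. Given $x$, each nonzero digit $y \not\equiv N-x$ determines a nonzero digit $z$, and the resulting $e$ increases with $y$. The least value $e_x^-$ has $y \leq 2$, and the greatest value $e_x^+$ has $y \geq b-2$. Thus
$$e_x^- \leq (3b-1)v+b+1, \qquad e_x^+ \geq (b-1)^2v+b-1, \qquad e_x^+ - e_x^- < b^2v.$$
The intervals in (A) and (B) have more than $b^2v$ elements, so their translates by $e_x^-$ and $e_x^+$ overlap. It therefore suffices to show that $N$ lies in one of
\begin{align*}
I_0 &= (b-1)(b^2v+1) + [\,e_{b-1}^- + (1+1/b)v,\ e_{b-1}^+ + (b^2+b-1/b)v\,), \\
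I_x &= x(b^3v+1) + [\,e_x^- + (2-1/b)v,\ e_x^+ + (b^3+b-1)v\,) \qquad (1 \leq x < b).
\end{align*}
The left endpoint of $I_0$ is at most $(b^3-b^2+3b+1/b)v+2b \leq N$, and the right endpoint of $I_{b-1}$ exceeds $b^4v > N$. It remains to see that each interval starts no later than the previous one ends.

The right endpoint of $I_0$ is at least $(b^3+b^2-b+1-1/b)v+2b-2$. Since $b \geq 4$, this is at least $(b^3+3b+1-1/b)v+b+2$, which is an upper bound for the left endpoint of $I_1$.

For $I_x$ and $I_{x+1}$ with $x \geq 1$, it is enough that $e_x^+ > e_{x+1}^-$. Now $e_x^+$ has $y = b-1$ unless $N \equiv x-1$, and $e_{x+1}^-$ has $y = 1$ unless $N \equiv x+2$. These congruences cannot both hold, so $e_x^+$ has the larger $y$.
\end{proof}

\section{A variation on the problem}
\label{variation}

In \cite{RSS} the elements of the sets $P_k$ are called {\it generalized palindromes}, and a separate automaton shows that in base $2$ they form a basis of order $3$. This is now immediate. We have $S_1 = [0,12)$, and Lemma~\ref{intervals} gives $[2^k,2^{k+1}) \subseteq S_k$ for all $k \geq 3$.

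\end{document}
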